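\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Upper bounds for del Pezzo surfaces]{A short proof of upper bounds for rational points on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glas and Hochfilzer proved that a del Pezzo surface of degree $d\leq 5$ over a global field of characteristic different from $2$ and $3$ has $O(B^{1+1/d+\eps})$ rational points of height at most $B$ outside its exceptional curves, subject in characteristic zero to a conjecture on ranks of elliptic curves. We give a short proof of this theorem. One gap principle handles all reducible hyperplane sections, and neither canonical heights nor dimension growth are needed. The gap principle also recovers their bound $O(B^{1+\eps})$ for quartic and quintic surfaces with a conic bundle, now in every characteristic.
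\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth del Pezzo surface of degree $d=K_X^2$ over a global field $K$. Write $H$ for an anti-canonical height on $X$ and $U$ for the complement of the exceptional curves. For $d\geq 2$, Manin's conjecture \cite{FMT} leads one to expect that
\[
N_U(B)=\#\{x\in U(K)\colon H(x)\leq B\}
\]
is $O(B^{1+\eps})$. When $d\leq 5$, this is known only for special surfaces. For arbitrary surfaces of degree $2\leq d\leq 5$ over $\QQ$, Salberger \cite{Sal} obtained the exponent $3/\sqrt{d}+\eps$. Over function fields whose constant field is large in terms of $\eps$, the exponent $1+\eps$ has been reached by Glas \cite{Glas} for constant surfaces and by Tanimoto \cite{Tan} for cubic and quartic surfaces in large characteristic.

An approach that applies to all surfaces starts from the following conjecture.

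\begin{conjecture}\label{Conj}
Fix a global field $K$ with $\cha(K)\neq 2,3$. As $E$ runs over the elliptic curves over $K$ and the norm $\N(\mathscr{C}_E)$ of the conductor tends to infinity, one has $\rk E=o(\log \N(\mathscr{C}_E))$.
\end{conjecture}

For $\cha(K)>3$ this is a theorem of Brumer \cite[Proposition 6.9]{Brumer}. Heath-Brown \cite{HB98} deduced from the conjecture that $N_U(B)\ll_X B^{4/3+\eps}$ for cubic surfaces over $\QQ$. Our aim is to give a short proof of the following generalisation, due to Glas and Hochfilzer \cite[Theorem 1.2]{GH}.

\begin{theorem}\label{Th:main}
Suppose that $1\leq d\leq 5$ and $\cha(K)\neq 2,3$. If $\cha(K)=0$, assume Conjecture~\ref{Conj} for $K$. Then
\[
N_U(B)\ll_X B^{1+1/d+\eps}.
\]
For $d=1$ and the height \eqref{Eq:height1}, the implied constant depends only on $K$ and $\eps$.
\end{theorem}

The proof in \cite{GH} relies on a second theorem \cite[Theorem 1.3]{GH}, which concerns surfaces with a \emph{conic bundle structure}, that is, a $K$-morphism onto $\PP^1$ whose fibres are plane conics. We do not need this result for Theorem~\ref{Th:main}. It does, however, follow quickly from our method, and the hypothesis $\cha(K)\neq 2$ made in \cite{GH} can be dropped.

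\begin{theorem}\label{Th:conic}
Let $K$ be any global field. If $d\in\{4,5\}$ and $X$ has a conic bundle structure, then $N_U(B)\ll_X B^{1+\eps}$, and the implied constant can be computed effectively.
\end{theorem}

For $d=4$ over number fields, this bound was first published by Browning and Swarbrick Jones \cite{BSJ}, who developed ideas of Salberger.

\subsection{Outline}
As in \cite{HB98} and \cite{GH}, we cover the points of height at most $B$ by the $O(B^{1+1/d})$ hyperplane sections of height $O(B^{1/d})$. A section is reducible, integral and singular, or smooth. Each type is treated differently here than in \cite{GH}.

The main simplification concerns the reducible sections. In \cite{GH} they require Theorem~\ref{Th:conic}, the geometry of numbers over $K$, and explicit parameterisations for $d=4$ and $d=5$. We replace all of this by Proposition~\ref{Prop:gap}. A component of degree at least $2$ comes from a linear or bilinear equation on a blow-down of $X$. We sort its points into $O(B^\eps)$ classes according to their distances, at every place, from the blown-up points. By the product formula, two points in one class cannot be congruent modulo a large prime. The combination of a divisor bound with one auxiliary prime is modelled on Heath-Brown's treatment of conics \cite{HB97}.

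The integral singular sections are counted in Lemma~\ref{Le:singular} by means of their singular points. This avoids the computation of the degree of the dual variety and the appeal to the dimension growth theorem.

For the smooth sections we reprove \cite[Proposition 1.4]{GH}.

\begin{prop}\label{Prop:genus1}
Let $K$ be as in Theorem~\ref{Th:main}. A smooth, geometrically integral curve $C\subset\PP^n_K$ of genus $1$ and degree $e$ has $O_{K,n,e,\eps}(B^\eps)$ rational points of height at most $B$.
\end{prop}

The idea here belongs to Heath-Brown and Testa \cite{HBT}, who combined $m$-descent with the determinant method for plane cubics over $\QQ$, following work of Ellenberg and Venkatesh \cite{EV}. We only add that a Segre embedding reduces their argument to the standard bound for curves, so that it applies over any $K$. In contrast to \cite{GH}, we need neither uniform bounds for torsion nor lower bounds for canonical heights.

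Apart from standard facts about heights and del Pezzo surfaces, the results that we quote are Brumer's theorem, Siegel's lemma and the uniform bound for curves of Paredes and Sasyk. All three are also used in \cite{GH}.

\subsection{Conventions}
We assume that $B\geq 2$. Implied constants may depend on $K$ and $\eps$, and also on $X$ except in Sections~\ref{Sec:genus1} and~\ref{Sec:dp1}. The small constant $\eps>0$ and the large constant $A$ may change from line to line. We write $t\sim T$ for $T\leq t<2T$, and sums over $T$ run over powers of $2$.

\section{Background}

\subsection{Geometry}
The following facts can be found in \cite[\S III.3]{Kollar}. If $d\geq 2$, then $|-K_X|$ defines a finite morphism $X\to\PP^d$, and $-2K_X$ is very ample. For $d=2$ and $\cha(K)\neq2$, the morphism is a double cover branched along a smooth quartic. For $d\geq 3$ it is an embedding, whose image is a cubic surface if $d=3$ and a complete intersection of two quadrics if $d=4$. If $d=5$, then over $K$ the image is a transverse intersection of the Grassmannian $\Gr(2,5)\subset\PP^9$ with a $\PP^5$. This last fact is an instance of the Buchsbaum--Eisenbud structure theorem \cite{BE}; see also \cite[\S\S6--7]{Xie}.

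By the degree of a curve $D$ on $X$ we mean $-K_X\cdot D$.

\begin{lemma}\label{Le:geometry}
Let $2\leq d\leq 5$. The integral curves $D\subset X_{\bar K}$ of degree $e<d$ lie in finitely many linear systems, and those with $e=1$ are exceptional. If $e\geq 2$, then $\dim|D|=e-1$, and there is a blow-up $\pi\colon X_{\bar K}\to Y$ of distinct points $P_1,\dots,P_r$ such that $|D|$ consists of the pull-backs of the curves $f=0$, where
\begin{itemize}
\item for $e=2$, $Y=\PP^1\times\PP^1$ and $f$ is a linear form on the first factor;
\item for $e=3$, $Y=\PP^2$ and $f$ is a linear form;
\item for $e=4$, $Y=\PP^1\times\PP^1$ and $f$ is a bilinear form.
\end{itemize}
\end{lemma}

\begin{proof}
The Hodge index theorem gives $D^2\leq e^2/d<e$. By adjunction, $D\cong\PP^1$ and $D^2=e-2$. Since $K_X^\perp$ is negative definite, this proves the first sentence. Let $e\geq 2$. As $H^1(X,\OO_X)=0$, the sequence
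\[
0\to\OO_X\to\OO_X(D)\to\OO_{\PP^1}(e-2)\to 0
\]
shows that $|D|$ has dimension $e-1$ and no base points.

For $e=2$ we obtain a conic bundle with $8-d>0$ singular fibres. Contracting one line in each of them yields the Hirzebruch surface $\mathbb{F}_0=\PP^1\times\PP^1$ or $\mathbb{F}_1$, and changing the choice in one fibre interchanges the two. For $e=3,4$, the system $|D|$ maps $X_{\bar K}$ birationally onto a plane or a quadric respectively, because $D^2=e-2$. The contracted curves have a negative definite intersection matrix, so they are disjoint exceptional curves. The image is normal, so it is their blow-down. In particular the quadric is smooth.
\end{proof}

\subsection{Height functions}
We use the normalised absolute values $|\cdot|_\nu$ of $K$, which satisfy the product formula. For a vector, matrix or form, $|\cdot|_\nu$ denotes the largest absolute value of a coefficient. The height on $\PP^n(K)$ is $H(x)=\prod_\nu|x|_\nu$. Suppose that forms of multidegree $(k_1,\dots,k_s)$ have no common zero on a closed subvariety of a product of projective spaces. Then the morphism $\phi$ that they define on it satisfies
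\begin{equation}\label{Eq:funct}
H(\phi(x_1,\dots,x_s))\asymp H(x_1)^{k_1}\cdots H(x_s)^{k_s};
\end{equation}
see \cite[Chapter 2]{Serre}. On open varieties we use a well-known weaker substitute (compare \cite{Sil11}).

\begin{lemma}\label{Le:crude}
Let $V\subset\PP^M_K$ be locally closed and let $\phi\colon V\to\PP^N_K$ be a morphism with finite fibres. Then $H(v)\ll H(\phi(v))^A$ for all $v\in V(K)$, with constants depending on $\phi$.
\end{lemma}

\begin{proof}
By Noetherian induction we may assume that $V$ is integral and replace it by any non-empty open subset. Thus we may write $v=[1,t_1,\dots,t_M]$ and $\phi=[1,s_1,\dots,s_N]$ with regular functions $t_i,s_j$. As the fibres are finite, each $t_i$ is a root of a non-zero polynomial over the ring $K[s_1,\dots,s_N]\subset K(V)$. We remove the zeros of the leading coefficients from $V$. The lemma follows, since the height of a root is at most a constant times the height of the coefficient vector.
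\end{proof}

We shall meet only finitely many complete linear systems on $X$ over $K$, and we fix coordinates on each. This assigns a height $H(D)$ to every member $D$ that is defined over $K$.

\begin{lemma}\label{Le:component}
Let $E$ be a divisor over $K$ in a fixed complete linear system, and let $D$ be an integral component of $E_{\bar K}$ of degree $2\leq e<d$. Then either $D$ contains $O(1)$ points of $X(K)$, or $D$ is defined over $K$ and $H(D)\ll H(E)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Le:geometry} there is $k\ll1$ such that $|-kK_X-D|$ has no base points. Then $D$ is cut out by the sections of $-kK_X$ that vanish on it. These are the sections that vanish at any $ke+1$ given points of $D$. So if $D$ contains more than $ke$ points of $X(K)$, it is defined over $K$. Applying \eqref{Eq:funct} to the bilinear morphism $|D|\times|E-D|\to|E|$ then gives $H(E)\asymp H(D)H(E-D)\geq H(D)$.
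\end{proof}

\subsection{Rational points on varieties}
For $T\geq1$ one has
\begin{equation}\label{Eq:count}
\#\{x\in\PP^n(K)\colon H(x)\leq T\}\ll T^{n+1}
\end{equation}
by \cite[\S2.5]{Serre}. The same bound holds uniformly on $n$-dimensional linear subspaces of a projective space, because some projection onto $n+1$ coordinates is injective on such a subspace and does not increase heights.

Next we recall Siegel's lemma in the form due to Bombieri and Vaaler \cite[Theorem 9]{BV} and Thunder \cite[Corollary 2]{Thunder}.

\begin{lemma}\label{Le:siegel}
A subspace $W\subset K^n$ with Pl\"ucker vector $\omega$ has a basis $b_1,\dots,b_k$ such that $H(b_1)\cdots H(b_k)\ll H(\omega)$. In particular, every $x\in\PP^n(K)$ lies on a hyperplane over $K$ of height $O(H(x)^{1/n})$.
\end{lemma}

Finally, Paredes and Sasyk \cite[Theorem 1.8]{PS} proved the following extension of Heath-Brown's bound \cite{HB02} to all global fields.

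\begin{lemma}\label{Le:curves}
An integral curve of degree $e$ in $\PP^n_K$ has $O_{K,n,e}(B^{2/e})$ rational points of height at most $B$.
\end{lemma}

\section{Rational points on smooth genus 0 curves}\label{Sec:genus0}

In this section $3\leq d\leq 5$ and $K$ has arbitrary characteristic. We prove a bound that improves as the height of the curve grows.

\begin{prop}\label{Prop:gap}
Let $D\subset X$ be a geometrically integral curve over $K$ of degree $2\leq e<d$ and height $H(D)\sim T\ll B$. Then
\[
\#\{x\in D(K)\colon H(x)\leq B\}\ll B^\eps(1+\Theta),\qquad\text{where}\quad
\Theta=\begin{cases}
B/T^2&\text{if }e=2,\\
B^{2/3}/T&\text{if }e=3,\\
(B/T)^{1/2}&\text{if }e=4.
\end{cases}
\]
If $e=3$ and only points with $H(\pi(x))\gg Z$ are counted, where $\pi$ is as in Lemma~\ref{Le:geometry}, then one may take $\Theta=B/(ZT)$ instead.
\end{prop}

\subsection{Distances}
By Lemma~\ref{Le:geometry} we may fix $|D|$ and $\pi$. Let $L/K$ be a finite extension over which $\pi$ and the $P_i$ are defined, and fix coordinates for the $P_i$. For places $w$ of $L$ we normalise $|\cdot|_w$ so that the product formula holds and $\prod_{w\mid\nu}|a|_w=|a|_\nu$ for $a\in K$. The resulting height on $\PP^n(L)$ extends $H$.

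Let $S$ be a sufficiently large finite set of places of $L$, depending only on $X$ and containing the archimedean places. We write $a_w\lesssim b_w$ to mean that $a_w\ll b_w$ for $w\in S$ and $a_w\leq b_w$ for $w\notin S$. We may assume that outside $S$ the reduction of $X\subset\PP^d$ is an integral surface of degree $d$ lying in no hyperplane, and that $\pi$ extends to the integral models.

The $w$-adic distance between $z,z'\in\PP^n(L)$ is
\[
\delta_w(z,z')=\frac{|z\wedge z'|_w}{|z|_w|z'|_w}\lesssim1.
\]
For $z\neq z'$ the product formula gives
\begin{equation}\label{Eq:product}
\prod_w\delta_w(z,z')=\frac{H(z\wedge z')}{H(z)H(z')},
\end{equation}
where the numerator is $1$ if $n=1$. On $\PP^1\times\PP^1$ we write $z=(z_1,z_2)$ and let $\delta_w$ be the larger of the distances in the two factors. For points $z,z'\in Y(L)$ and a form $f$ as in Lemma~\ref{Le:geometry}, we have
\begin{align}
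\delta_w(z,z')&\lesssim\max\{\delta_w(z,P_i),\delta_w(z',P_i)\},\label{Eq:triangle}\\
|f(P_i)|_w&\lesssim|f|_w\,\delta_w(z,P_i)\qquad\text{if }f(z)=0.\label{Eq:lipschitz}
\end{align}
Indeed, for non-zero vectors $u,v$, matching a largest coordinate of $u$ lets us write $v=\lambda u+\eta$ with $|\lambda u|_w\leq|v|_w$ and $|\eta|_w\leq\delta_w(u,v)|v|_w$. Both inequalities follow on substituting such expressions.

For $x\in X(K)$ such that $z=\pi(x)$ is not one of the $P_i$, put
\[
\rho_w(x)=\min_i\delta_w(z,P_i)\quad\text{and}\quad R(x)=\prod_w\rho_w(x)\ll1.
\]
The functions $-\log\rho_w$ are the pull-backs of local heights for the subscheme $\{P_1,\dots,P_r\}$. Hence they are local heights for the exceptional divisor of $\pi$; see \cite[\S2]{Sil87}. That divisor has class $K_X-\pi^*K_Y$, and therefore
\begin{equation}\label{Eq:height}
H(x)\asymp\begin{cases}
H(z)^3R(x)&\text{if }Y=\PP^2,\\
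H(z_1)^2H(z_2)^2R(x)&\text{if }Y=\PP^1\times\PP^1.
\end{cases}
\end{equation}

\subsection{The gap principle}

\begin{proof}[Proof of Proposition~\ref{Prop:gap}]
Let $D$ be the pull-back of $f=0$, so that $H(f)\asymp T$. Since $D$ is integral, $f(P_i)\neq0$ for all $i$, and $\pi$ is injective on $D$. We write $z=\pi(x)$ and $z'=\pi(x')$ for $x,x'\in D(K)$.

If $e=4$, then $f=0$ is the graph $z_2=\gamma z_1$ of a matrix $\gamma\in\mathrm{GL}_2(L)$ with $|\gamma|_w=|f|_w$. In this case we put
\[
\Delta_w=\frac{|\det\gamma|_w}{|\gamma|_w^2}\quad\text{and}\quad\alpha_w(x)=\frac{|\gamma z_1|_w}{|\gamma|_w|z_1|_w}.
\]
Then $\prod_w\Delta_w\asymp T^{-2}$, and the identity $(\det\gamma)z_1=\adj(\gamma)\gamma z_1$ gives $\Delta_w\lesssim\alpha_w(x)\lesssim1$. If $e\leq3$, we put $\Delta_w=\alpha_w(x)=1$.

\medskip
\textbf{Step 1: sorting the points.}
Call two points of $D(K)$ equivalent if each of the quantities
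\begin{equation}\label{Eq:invariants}
\delta_w(z,P_1),\ \dots,\ \delta_w(z,P_r),\ \alpha_w(x)
\end{equation}
takes the same value at both points for $w\notin S$, and values in the same dyadic interval for $w\in S$. By \eqref{Eq:lipschitz}, these quantities are $\lesssim1$ and $\gtrsim\beta_w$, where
\[
\beta_w=\Delta_w\prod_{i=1}^r\frac{|f(P_i)|_w}{|f|_w}\lesssim1\qquad\text{and}\qquad\prod_w\beta_w\gg B^{-A}.
\]
For $w\notin S$, the number $\beta_w$ is the absolute value of an element of valuation $n_w\geq0$, and $\prod_{w\notin S}\N(w)^{n_w}\ll B^A$. Each quantity in \eqref{Eq:invariants} has at most $n_w+1$ possible values for $w\notin S$, and it lies in one of $O(\log B)$ dyadic intervals for $w\in S$. By the divisor bound there are $O(B^\eps)$ equivalence classes.

\medskip
\textbf{Step 2: the auxiliary prime.}
Let $Q=C(B^\eps+\Theta)$ for a large constant $C$. Only $O(\log B)$ primes of $K$ lie below a place in $S$ or a place with $n_w>0$. By Chebyshev's estimate there is a prime $\p$ of $K$, not among these, with $Q<\N(\p)\ll Q$. For $w\mid\p$ we then have $\rho_w(x)=\Delta_w=1$ for all $x\in D(K)$.

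Since $e<d$, the curve $D$ lies in a hyperplane over $K$. Its rational points therefore reduce into a curve of degree $d$ and occupy $O(\N(\p))$ residue classes modulo $\p$. We claim that if two distinct equivalent points $x,x'$ that we are counting are congruent modulo $\p$, then $\N(\p)\ll\Theta$, with a constant independent of $C$. For large $C$ this is impossible. Each equivalence class then contributes $O(Q)$, which proves the proposition.

\medskip
\textbf{Step 3: proof of the claim.}
Let $\varpi\in K$ be a uniformiser at $\p$. Put $\xi_w=|\varpi|_w$ for $w\mid\p$ and $\xi_w=1$ otherwise, so that $\prod_w\xi_w=\N(\p)^{-1}$. Write $\rho_w=\rho_w(x)$ and $R=R(x)\asymp R(x')$. We have
\begin{equation}\label{Eq:close}
\delta_w(z,z')\lesssim\xi_w\rho_w.
\end{equation}
For $w\nmid\p$ this follows from \eqref{Eq:triangle} and the equivalence of $x$ and $x'$. For $w\mid\p$ it holds because $z\equiv z'\bmod\varpi$. We now multiply over all $w$ and use \eqref{Eq:product} and \eqref{Eq:height}.

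If $e=2$, then $z_1=z_1'$ has height $\asymp T$, and $z_2\neq z_2'$. We obtain
\[
\N(\p)\ll H(z_2)H(z_2')R\ll B/T^2.
\]

If $e=3$, then $z\wedge z'$ is proportional to the coefficient vector of $f$. Assuming $H(z')\leq H(z)$, as we may, we obtain
\[
\N(\p)\ll H(z)^2R/T.
\]
Since $H(z)^3R\ll B$ and $R\ll1$, we have both $H(z)^2R\ll B^{2/3}$ and $H(z)^2R\ll B/H(z)$. This gives the claim for both choices of $\Theta$.

If $e=4$, write $\delta_{j,w}=\delta_w(z_j,z_j')$ and note that $z_j\neq z_j'$ for $j=1,2$. Let $M$ be the matrix with columns $z_1,z_1'$. The identities $(\det M)\gamma=(\gamma M)\adj(M)$ and $\det(\gamma M)=\det\gamma\det M$ give
\[
\delta_{1,w}\lesssim\max\{\alpha_w(x),\alpha_w(x')\}\quad\text{and}\quad\delta_{2,w}=\frac{\Delta_w\,\delta_{1,w}}{\alpha_w(x)\alpha_w(x')}
\]
respectively. As $x$ and $x'$ are equivalent, it follows that $\delta_{1,w}\delta_{2,w}\lesssim\Delta_w$. We also have $\delta_{1,w}\delta_{2,w}\lesssim\xi_w^2\rho_w^2$ by \eqref{Eq:close}. Using the latter bound for $w\mid\p$ and the geometric mean of the two bounds elsewhere, we find that
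\[
\delta_{1,w}\delta_{2,w}\lesssim\xi_w^2\rho_w\Delta_w^{1/2}.
\]
The product over all $w$ now yields
\[
\N(\p)^2\ll H(z_1)H(z_2)H(z_1')H(z_2')R/T\ll B/T.\qedhere
\]
\end{proof}

\section{Rational points on smooth genus 1 curves}\label{Sec:genus1}

\begin{proof}[Proof of Proposition~\ref{Prop:genus1}]
Fix an integer $m$ with $4/m^2<\eps$. Constants in this proof may depend on $n$, $e$ and $m$. Put $k=e^2$. We may assume that $C$ has more than $k$ rational points of height at most $B$.

We begin with crude height bounds. The smooth, geometrically connected curves of genus $1$ and degree $e$ in $\PP^n$ are parameterised by a Hilbert scheme $\mathcal{H}$, which is locally closed in some $\PP^M_\ZZ$. Write $h\in\mathcal{H}(K)$ for the point corresponding to $C$. Consider the variety of tuples $(C',x_0,\dots,x_k,y)$, where $C'\in\mathcal{H}_K$, the $x_i$ are distinct points of $C'$, and $y\in C'$. It carries the morphism
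\[
(C',x_0,\dots,x_k,y)\mapsto(x_0,\dots,x_k,[m]y),
\]
where $[m]$ is multiplication by $m$ on $C'$ with origin $x_0$. The fibres are finite, because the $x_i$ determine $C'$ by B\'ezout's theorem and $[m]$ has degree $m^2$. We apply Lemma~\ref{Le:crude} after Segre embeddings. For any origin $x_0\in C(K)$ of height at most $B$ and any $y\in C(K)$ with $H([m]y)\leq B$, we obtain
\begin{equation}\label{Eq:crude}
H(h)\ll B^A\quad\text{and}\quad H(y)\ll B^A.
\end{equation}

Next we bound the rank of the Jacobian $E$ of $C$. The complement of $\mathcal{H}$ in its closure is defined by finitely many forms over $\ZZ$, and one of them, say $G$, does not vanish at $h$. The curve $C\cong E$ has good reduction at every non-archimedean place with $|G(h)|_\nu=|h|_\nu^{\deg G}$. By the product formula, the product of the norms of the bad primes is $O(H(h)^{\deg G})$. The exponents in the conductor are bounded in terms of $K$ \cite[\S IV.10]{SilAdv}, and so $\N(\mathscr{C}_E)\ll B^A$. Curves of bounded conductor have bounded rank by $2$-descent. Conjecture~\ref{Conj}, or Brumer's theorem, therefore gives $\rk E\leq\eta\log B+O_\eta(1)$ for every $\eta>0$. Since the torsion subgroup is generated by two elements,
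\[
\#(E(K)/mE(K))\leq m^{\rk E+2}\ll B^\eps.
\]

It remains to count the points of height at most $B$ in one coset of $mE(K)$. Take one of them as the origin. Then all of them have the form $[m]y$ with $y\in C(K)$. Fix an integer $a\geq A$, with $A$ as in \eqref{Eq:crude}, and consider the embedding
\[
C\to\PP^{(n+1)^{a+1}-1},\qquad y\mapsto([m]y)^{\otimes a}\otimes y.
\]
Its image has degree $e(am^2+1)\geq am^2$. Each relevant $y$ is sent to a point of height $H([m]y)^aH(y)\ll B^{2a}$. By Lemma~\ref{Le:curves} the coset contributes $O(B^{4/m^2})=O(B^\eps)$.
\end{proof}

\section{Conic bundles}\label{Sec:conic}

This section is not used in the proof of Theorem~\ref{Th:main}.

\begin{proof}[Proof of Theorem~\ref{Th:conic}]
By Lemma~\ref{Le:geometry}, \eqref{Eq:count} and Proposition~\ref{Prop:gap}, the number of points of height at most $B$ that lie on a geometrically integral conic over $K$ of height $O(B^{1/2})$ is
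\begin{equation}\label{Eq:conics}
\ll B^\eps\sum_{T\ll B^{1/2}}T^2\left(1+\frac{B}{T^2}\right)\ll B^{1+\eps}.
\end{equation}

Let $F$ be the fibre of the conic bundle $\phi\colon X\to\PP^1$ over a rational point. It has degree $2$ by adjunction, so it is a conic in $\PP^d$. The surface $X$ is cut out by quadrics, and hence the plane of $F$ meets $X$ in the scheme $F$. Projection from this plane is therefore a morphism $\psi\colon X\to\PP^{d-3}$ attached to the class $-K_X-F$, which has degree $d-2$. As in \cite{BSJ,GH}, we use the factorisation $H(x)\asymp H(\phi(x))H(\psi(x))$. For $x\in U(K)$ with $H(x)\leq B$, one of the two factors is $O(B^{1/2})$.

Suppose that $H(\phi(x))\ll B^{1/2}$. The fibre of $\phi$ through $x$ is geometrically integral, because $x$ lies on no line, and it has height $O(B^{1/2})$. So $x$ is counted in \eqref{Eq:conics}. For $d=4$ the same argument applies to $\psi$.

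We are left with $d=5$ and $H(\psi(x))\sim Z\ll B^{1/2}$. By Lemma~\ref{Le:siegel}, the point $x$ lies on $E=\psi^*\ell$ for a line $\ell\subset\PP^2$ with $H(E)\asymp H(\ell)\ll Z^{1/2}$. There are $O(Z^{3/2})=O(B)$ such divisors, each of degree $3$. If $E$ is not geometrically integral, then $x$ lies on a component of degree $2$. By Lemma~\ref{Le:component}, that component has $O(1)$ rational points or is included in \eqref{Eq:conics}. If $E$ is geometrically integral, then $\psi$ agrees up to an automorphism of $\PP^2$ with the map $\pi$ attached to $|E|$. By the last part of Proposition~\ref{Prop:gap}, these $E$ contribute
\[
\ll B^\eps\sum_{T\ll Z^{1/2}}T^3\left(1+\frac{B}{ZT}\right)\ll B^{1+\eps}.
\]
Summing over the $O(\log B)$ dyadic values of $Z$ gives the bound.

All constants in this argument and in Section~\ref{Sec:genus0} come from \eqref{Eq:count}, Siegel's lemma, Chebyshev's estimate, the divisor bound, and the Nullstellensatz applied to finitely many morphisms that can be computed from equations for $X$. Hence they are effectively computable.
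\end{proof}

\section{del Pezzo surfaces of degree 2--5}

Let $2\leq d\leq5$ and $\cha(K)\neq2,3$. For $c\in\PP^d(K)$, let $X_c$ be the pull-back of the hyperplane $c\cdot x=0$ under $X\to\PP^d$. It is a geometrically connected curve of degree $d$ and arithmetic genus $1$.

\subsection{Singular hyperplane sections}

\begin{lemma}\label{Le:singular}
There are $O(T^{d-1})$ points $c\in\PP^d(K)$ with $H(c)\leq T$ for which $X_c$ is geometrically integral but not smooth.
\end{lemma}

\begin{proof}
Over $\bar K$ such a curve has exactly one singular point $P$, which is a node or a cusp. As $\cha(K)\neq2,3$, the singular subscheme has length at most $2$. The residue field of $P$ is thus purely inseparable of degree at most $2$ over $K$, and so $P\in X(K)$.

\medskip
\textbf{Case $d=2,3$.} Let $F$ be the form of degree $6-d$ defining the branch curve or the cubic surface. Its partial derivatives have no common zero, by smoothness and Euler's identity. We have $c=\nabla F(u)$, where $u$ is the image of $P$ in $\PP^d$. Hence $H(u)\ll T^{1/(5-d)}$ by \eqref{Eq:funct}, and there are $O(T^{(d+1)/(5-d)})=O(T^{d-1})$ choices for $u$.

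\medskip
\textbf{Case $d=4$.} If $X$ is given by $Q_1=Q_2=0$, then $c=a_1\nabla Q_1(P)+a_2\nabla Q_2(P)$ for some $a\in\PP^1(K)$. Since $X$ is smooth, this bilinear expression does not vanish on $\PP^1\times X$. Thus $H(a)H(P)\ll T$ by \eqref{Eq:funct}. A finite linear projection $X\to\PP^2$ and \eqref{Eq:count} show that there are $O((T/H(a))^3)$ choices for $P$ once $a$ is given. The sum of $H(a)^{-3}$ over $\PP^1(K)$ converges, so the total is $O(T^3)$.

\medskip
\textbf{Case $d=5$.} Write $X=\Gr(2,V)\cap\PP(M)$, where $V=K^5$ and $M\subset\bigwedge^2V$ has dimension $6$. We view points of $X$ as two-dimensional subspaces $W\subset V$, with three-dimensional annihilators $W^\perp\subset V^*$. The affine tangent space of the Grassmannian at $W$ is $W\wedge V$, whose annihilator is $\bigwedge^2W^\perp$. By transversality, restriction to $M$ maps $\bigwedge^2W^\perp$ isomorphically onto the space of linear forms on $M$ that vanish on the tangent space of $X$ at $W$.

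Taking $W=P$, we find that $c=\omega|_M$ with $\omega\in\bigwedge^2W^\perp$. Restriction to $M$ has no zero on the closed variety $\bigcup_{W\in X}\PP(\bigwedge^2W^\perp)$, so $H(\omega)\ll T$ by \eqref{Eq:funct}. As $\dim W^\perp=3$, the form $\omega$ is decomposable. By Lemma~\ref{Le:siegel} we may write, up to a scalar,
\[
\omega=a\wedge b\quad\text{with}\quad a,b\in W^\perp,\quad H(a)\ll T^{1/2},\quad H(b)\ll T/H(a).
\]
Complete $a,b$ to a basis $a,b,b'$ of $W^\perp$. Then $c'=(a\wedge b')|_M$ is not proportional to $c$. Every point of $X$ annihilated by $a$ lies in $X_c\cap X_{c'}$, which has at most $5$ points because $X_c$ is geometrically integral. Hence any $a$ that occurs leaves at most $5$ choices for $W$. Given $a$ and $W$, there are $O((T/H(a))^3)$ choices for $b$ in the plane $\PP(W^\perp)$. The number of $c$ is therefore
\[
\ll\sum_{\substack{a\in\PP^4(K)\\H(a)\ll T^{1/2}}}\frac{T^3}{H(a)^3}\ll T^4.\qedhere
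\]
\end{proof}

\subsection{Proof of Theorem~\ref{Th:main} for \texorpdfstring{$2\leq d\leq5$}{degrees 2 to 5}}
By Lemma~\ref{Le:siegel}, every point counted by $N_U(B)$ lies on some $X_c$ with $H(c)\ll B^{1/d}$. There are $O(B^{1+1/d})$ such $c$. In the embedding of $X$ given by $-2K_X$, the curves $X_c$ have degree $2d$ and our points have height $O(B^2)$.

Each smooth $X_c$ contributes $O(B^\eps)$ by Proposition~\ref{Prop:genus1}, for a total of $O(B^{1+1/d+\eps})$.

Each geometrically integral $X_c$ that is not smooth contributes $O(B^{2/d})$ by Lemma~\ref{Le:curves}. By Lemma~\ref{Le:singular} there are $O(B^{(d-1)/d})$ of them, for a total of $O(B^{1+1/d})$.

For the remaining $X_c$, every geometric component $D$ has degree $e<d$. Components with $e=1$ do not meet $U$, and components with $O(1)$ rational points contribute $O(B^{1+1/d})$ in total. By Lemma~\ref{Le:component}, all others are defined over $K$ and have $H(D)\sim T\ll B^{1/d}$. For given $e$ and $T$ there are $O(T^e)$ of them, by Lemma~\ref{Le:geometry} and \eqref{Eq:count}. Proposition~\ref{Prop:gap} bounds their contribution by $O(B^\eps T^e(1+\Theta))$. Here $T^e\ll B$, and
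\[
T^e\Theta\ll\begin{cases}
B&\text{if }e=2,\\
B^{2/3+2/d}&\text{if }e=3,\text{ so that }d\geq4,\\
B^{1/2+7/10}=B^{6/5}&\text{if }e=4,\text{ so that }d=5.
\end{cases}
\]
In each case the exponent is at most $1+1/d$. Summing over the $O(\log B)$ values of $T$ completes the proof.\qed

\section{del Pezzo surfaces of degree 1}\label{Sec:dp1}

Here we use the anti-canonical pencil, as in \cite{GH}. Since $\cha(K)\neq2,3$, the surface $X$ has an equation
\[
y^2=x^3+g(u,v)x+h(u,v)
\]
in $\PP(3,2,1,1)$, with binary forms $g,h$ of degrees $4$ and $6$. The associated height is
\begin{equation}\label{Eq:height1}
H([y,x,u,v])=\prod_\nu\max\{|y|_\nu^{1/3},|x|_\nu^{1/2},|u|_\nu,|v|_\nu\}.
\end{equation}
Only one point of $X$ has $u=v=0$. Any other rational point of height at most $B$ satisfies $H([u,v])\leq B$, which leaves $O(B^2)$ choices for $[u,v]$. Fix one of them and scale it so that $u=1$ or $v=1$. Then $[x,y,1]$ is a rational point of height at most $B^3$ on a plane cubic in Weierstrass form, and such a cubic is always geometrically integral.

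If the cubic is smooth, it contributes $O(B^\eps)$ by Proposition~\ref{Prop:genus1}. Otherwise it contributes $O(B^2)$ by Lemma~\ref{Le:curves}, and $[u,v]$ is a zero of the form $4g^3+27h^2$ of degree $12$. This form is not identically zero, for otherwise $g=-3q^2$ and $h=2q^3$ for some form $q$, and $X$ would be singular along $y=x-q=0$. So at most $12$ of the cubics are singular. Altogether $N_U(B)\ll B^{2+\eps}$, and none of the implied constants depends on $X$. This completes the proof of Theorem~\ref{Th:main}.\qed

\end{document}
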